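\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eg}{\mathrm{eg}}
\newcommand{\torso}[2]{#1\langle #2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Graphs on Surfaces:\\ Optimal Logical Depth via Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph of Euler genus $g$ has a definition in first
order logic with counting that uses $O(g+1)$ variables and has quantifier depth
$O(g+\log n)$. Both bounds are optimal up to absolute constants for $g\le n$.
The genus affects only an initial block of existential quantifiers: once $O(g)$
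suitable vertices are individualized, the 21-dimensional Weisfeiler-Leman
algorithm identifies the graph in $13\log_2 n+18$ rounds, whatever the surface.
The main tool is an extension to all surfaces of the fact that Tutte's spring
drawing of a triconnected planar graph is injective.
\end{abstract}

\section{Introduction}

We speak about graphs in first order logic with adjacency, equality, and counting
quantifiers. A sentence \emph{defines} a graph $G$ if the finite graphs satisfying
it are exactly the isomorphic copies of $G$. The least quantifier depth of such a
sentence is the \emph{logical depth} $D_\#(G)$, and the least number of variables
is the \emph{logical width} $W_\#(G)$. We write $D^k_\#(G)$ for the least depth
attainable with $k$ variables.

These parameters measure the two resources of the Weisfeiler-Leman algorithm.
Cai, F\"urer, and Immerman \cite{CFI} showed that the number of variables
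corresponds to its dimension, and that a linear number of variables may be needed.
The quantifier depth corresponds to the number of rounds. Grohe and Verbitsky
\cite{GVe} observed that bounded dimension together with logarithmically many
rounds gives an isomorphism test in $\mathrm{TC}^1$.

The width of graphs on surfaces is well understood. Grohe proved that it is
bounded for planar graphs \cite{Gro98}, for graphs of bounded genus \cite{Gro00},
and for graphs with an excluded minor \cite{Gro17}. For planar graphs the
Weisfeiler-Leman dimension was brought down to 3 in \cite{KPS} and recently to 2
in \cite{GMRV}. For Euler genus $g$, Grohe and Kiefer \cite{GK19} obtained the
bound $4g+3$, whose linear growth cannot be improved.

Less is known about the depth. Verbitsky \cite{Ver} defined triconnected planar
graphs with 15 variables and logarithmic depth, even without counting. Grohe and
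Kiefer \cite{GK21} obtained logarithmic depth for all planar graphs, with counting,
and raised the question of going beyond the plane. Both results rest on Whitney's
theorem on the uniqueness of the embedding, which fails already on the torus.
We determine the order of the logical depth on all surfaces at once.

\begin{theorem}\label{thm:main}
Every graph $G$ with $n$ vertices and Euler genus $g$ is defined by a sentence
$\exists x_1\ldots\exists x_q\,\Psi$, where $q\le706g$ and $\Psi$ is a formula of
quantifier depth at most $13\log_2n+18$ that quantifies only $22$ further
variables. In particular,
$$
D_\#^{706g+22}(G)\le706g+13\log_2n+18 .
$$
\end{theorem}

Thus the costs of the genus and of the size add up, and the coefficient of
$\log n$ does not depend on the surface. By the correspondence of \cite{CFI,GVe},
the theorem has the following algorithmic form. To \emph{individualize} a
sequence of vertices means here to color every vertex of the graph by its
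equalities and adjacencies to the members of the sequence.

\begin{corollary}
The $(706g+21)$-dimensional Weisfeiler-Leman algorithm identifies every $n$-vertex
graph of Euler genus $g$ in $O(g+\log n)$ rounds. After individualization of at
most $706g$ suitable vertices, dimension $21$ and $13\log_2n+18$ rounds suffice to
distinguish the graph from every individualization of a non-isomorphic graph.
\end{corollary}

For a fixed surface, the Weisfeiler-Leman algorithm is therefore a $\mathrm{TC}^1$
isomorphism test. (A logspace test of a different nature is due to Elberfeld and
Kawarabayashi \cite{EKa}.) Together with known lower bounds,
Theorem~\ref{thm:main} gives the exact order of growth for all $g$ and~$n$.

\begin{theorem}\label{thm:tight}
For $g\ge0$ and $n\ge2$, the maximum of $D_\#(G)$ over the $n$-vertex graphs of
Euler genus at most $g$ is $\Theta(\min\{g,n\}+\log n)$.
\end{theorem}

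Our definitions never describe an embedding. They name vertices by electrical
quantities. By Tutte's theorem \cite{Tut63}, if a face of a triconnected planar
graph is nailed in convex position and the edges are springs, then the vertices
come to rest at distinct points. Kiefer, Ponomarenko, and Schweitzer \cite{KPS}
used this to distinguish all vertices after individualizing three of them.
Nothing of the kind holds literally on the torus. If every vertex of a long cycle
is replaced with two non-adjacent twins, we get a 4-connected toroidal graph in
which half of the vertices have to be individualized. We show that deleting
$O(g)$ vertices removes all such obstacles.

\begin{theorem}\label{thm:landmarks}
Every graph $G$ of Euler genus $g$ has vertex sets $Z$ and $S$, with $|Z|\le70g$
and $|S|\le636g$, for which the following holds. Each triconnected component $B$
of $G-Z$ contains a set $T_B$ of three vertices such that, for any positive
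conductances on the edges of $G-Z$, distinct vertices of $B$ have distinct vectors
of effective resistances to $(S\cap B)\cup T_B$.
\end{theorem}

Two vertices with the same vector give a function with one positive and one
negative nodal domain. Playing nodal domains against the genus goes back to Cheng
\cite{Che} and, for graphs, to van der Holst \cite{Hol}. Benjamini and Lov\'asz
\cite{BLo} bounded in terms of the genus the boundary of a region where a discrete
analytic function vanishes. Our new ingredient is a single set of $O(g)$ vertices
that meets \emph{every} possible pair of nodal domains (Lemma~\ref{lem:solid}).

We have not optimized the constants, and for the width alone the bound of
\cite{GK19} is better than ours. Our argument depends on Euler's formula and does
not cover general classes with an excluded minor.

\section{Basic definitions and notation}

Logarithms are binary, and $n$ is the order of the graph $G$ to be defined.

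\subsection{Graphs}

Graphs are finite and simple. For $U\subseteq V(H)$, let $\Gamma(U)$ be the set of
vertices outside $U$ with a neighbor in $U$. We call $U$ \emph{connected} if the
induced subgraph $H[U]$ is non-empty and connected. In this case $H/U$ is obtained
by contracting $U$ to a vertex. Components are identified with their vertex sets.

The \emph{Euler genus} $\eg(H)$ is the least value of $2-\chi(\Sigma)$ over the
closed surfaces $\Sigma$ in which $H$ embeds. We use the following standard facts,
see \cite{MTh}.

\begin{proposition}\label{prop:genus}\mbox{}
\begin{enumerate}
\item The Euler genus does not increase under taking minors and is additive over
connected components.
\item A bipartite graph with $p$ vertices and Euler genus at most $g$ has at most
$2p+2g$ edges.
\item If a connected graph $H$ is embedded in a surface of Euler genus $\eg(H)$,
then every face is an open disc.
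\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:collapse}
If $M\subseteq V(H)$ is connected and $\eg(H[M])=\eg(H)$, then $H/M$ is planar.
\end{lemma}

\begin{proof}
Embed $H$ in a surface of Euler genus $\eg(H)$. All faces of $H[M]$ are open
discs, so collapsing $H[M]$ to a point turns the surface into a union of spheres
with one common point. Hence $H/M$ is a union of planar graphs that pairwise share
only the contracted vertex.
\end{proof}

For $B\subseteq V(H)$, the \emph{torso} $\torso HB$ is the graph on $B$ in which
two vertices are adjacent if $H$ has a path between them with no inner vertex in
$B$. We call $B$ a \emph{triconnected block} if $\torso HB$ is triconnected and
$|\Gamma(Q)|\le2$ for each component $Q$ of $H-B$. Then $\torso HB$ is a minor of
$H$: contract each such $Q$ into a neighbor, or delete it if it has none.

\begin{proposition}[Tutte \cite{Tut66}, see also \cite{Die}]\label{prop:tutte}
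Every graph $H$ has a tree decomposition in which adjacent bags share at most two
vertices, and each bag is a triconnected block or has at most three vertices.
\end{proposition}

This is the usual decomposition along cutpoints and separating pairs, with its
cycles triangulated. We fix such a decomposition and call its bags of size at
least four the \emph{triconnected components} of $H$. Two general properties of
tree decompositions will be needed.
\begin{itemize}
\item[(T1)] If $B$ is a bag and $Q$ is a component of $H-B$, then
$|\Gamma(Q)|\le2$.
\item[(T2)] For every $U\subseteq V(H)$ there is a bag $B$ such that each
component of $H-B$ contains at most $|U|/2$ vertices of~$U$.
\end{itemize}

Given positive conductances $c(xy)$ on the edges of $H$, the \emph{Laplacian} $L$
acts on functions by $(Lf)(x)=\sum_{y\sim x}c(xy)(f(x)-f(y))$. Its pseudoinverse
$L^+$ is a polynomial in $L$ of degree less than $|V(H)|$. Let $e_u$ be the
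indicator function of a vertex $u$. For $u,v$ in one component, the function
$f=L^+(e_u-e_v)$ satisfies $Lf=e_u-e_v$. The \emph{effective resistance} between
$u$ and $v$ is $R(u,v)=L^+_{uu}+L^+_{vv}-2L^+_{uv}$.

\subsection{Logic}

A counting quantifier $\exists^{\ge m}x$ asserts the existence of at least $m$
witnesses and adds 1 to the depth. Our formulas may contain constants for
vertices, and they will be evaluated only on graphs of order $n$. By
\emph{auxiliary} variables we mean the bound ones. They are kept distinct from the
free variables and may be reused.

The next lemma is the familiar doubling of paths and walks, cf.\ \cite{LPS}.

\begin{lemma}\label{lem:formulas}
Let $Z$ be a set of vertices named by constants, and let $L$ be the Laplacian of
$H=G-Z$ with unit conductances. Each of the following is expressible, uniformly
over all $G$ of order $n$, with three auxiliary variables.
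\begin{enumerate}
\item ``$x$ and $y$ lie in one component of $H-F$'', where $F$ is given by further
free variables, in depth $\lceil\log n\rceil$.
\item ``$(L^j)_{xy}=a$'', for any integers $a$ and $0\le j\le n$, in depth
$\lceil\log n\rceil+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Membership in $Z\cup F$ is quantifier-free. The distance from $x$ to $y$ is at most
$2^{i+1}$ iff some $z$ is within distance $2^i$ of both. This gives Item~1.

The entries of $L^0$ and $L$ are expressible in depth 1. The entry
$(L^{j+k})_{xy}$ is determined by the numbers of vertices $z$ of $H$ with
$(L^j)_{xz}=a_1$ and $(L^k)_{zy}=a_2$, for the finitely many possible pairs
$(a_1,a_2)$. Thus one counting quantifier doubles the exponent, which gives
Item~2. In both recursions, one of three variables is always available as~$z$.
\end{proof}

\subsection{Games}

We use Hella's \emph{bijective game} with $k$ pairs of pebbles. It is played on
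graphs $G$ and $G'$ of equal order, in which sequences $X$ and $X'$ of constants
are marked. In a round, Spoiler lifts a pair of pebbles, Duplicator presents a
bijection $\varphi:V(G)\to V(G')$, and Spoiler puts the pair on $v$ and
$\varphi(v)$ for a vertex $v$ of his choice. He wins as soon as the correspondence
given by the constants and the pebbles is not a partial isomorphism. A prime will
always mark the counterpart in $G'$ of an object in~$G$.

\begin{proposition}[Hella \cite{Hel}]\label{prop:game}
Spoiler can win within $r$ rounds from a given position iff some formula with $k$
variables and depth at most $r$, whose free variables are interpreted by the
pebbles, holds in exactly one of $(G,X)$ and $(G',X')$.
\end{proposition}

\section{Local strategy}\label{s:local}

The aim of this section is to tell apart the vertices of a single triconnected
block by means of few reference vertices.

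\subsection{Splits}

\begin{definition}
A \emph{split} of a graph $J$ is a pair $(P,N)$ of disjoint connected vertex sets
such that every vertex outside $P\cup N$ has a neighbor in both of them or in
neither. A set $S$ \emph{meets} the split if $S\cap(P\cup N)\ne\emptyset$.
A \emph{landmark set} of $J$ is a set of at least two vertices that meets every
split.
\end{definition}

\begin{lemma}\label{lem:dipole}
Let $B$ be a triconnected block of a graph $H$ with positive conductances, and let
$S$ be a landmark set of $J=\torso HB$. If $u,v\in B$ are distinct and
$Lf=e_u-e_v$, then $f$ is not constant on~$S$.
\end{lemma}

\begin{proof}
The function $f$ is harmonic on every component $Q$ of $H-B$. If
$\Gamma(Q)=\{x\}$, then $f=f(x)$ on $Q$. If $\Gamma(Q)=\{x,y\}$, then
$f=f(x)+(f(y)-f(x))h$ on $Q$, where $h$ is harmonic on $Q$ with $h(x)=0$ and
$h(y)=1$. By the maximum principle, $h>0$ on $Q$. So the edges from $x$ to $Q$
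contribute a positive multiple of $f(x)-f(y)$ to $(Lf)(x)$. Hence there are
positive numbers $c_{xy}$ such that, for every $x\in B$,
\begin{equation}\label{eq:harm}
\sum_{y:\ xy\in E(J)}c_{xy}\,(f(x)-f(y))=e_u(x)-e_v(x).
\end{equation}
From now on we work in $J$.

Suppose that $f$ attains its maximum over $B$ at some $x\ne u$. By
\eqref{eq:harm}, $x\ne v$ and all neighbors of $x$ are maximum points as well.
Since $J-u$ is connected, this makes $v$ a maximum point, which is impossible.
Thus $u$ is the only maximum point, and likewise $v$ is the only minimum point.

Assume that $f$ is constant on $S$. After a shift the constant is 0. As $|S|\ge2$,
we have $f(u)>0>f(v)$. Let $P$ and $N$ be the subsets of $B$ on which $f$ is
positive and negative, respectively. If a component of $J[P]$ missed $u$, then
\eqref{eq:harm} would show that the set of its maximum points is closed under
adjacency in $J$, which is absurd. So $P$ is connected, and so is $N$. Finally,
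\eqref{eq:harm} shows that a vertex with $f(x)=0$ has a neighbor in $P$ iff it has
one in $N$. Thus $(P,N)$ is a split not met by $S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:separate}
For $H$, $B$, $S$, $u$, and $v$ as in Lemma~\ref{lem:dipole}, the following hold.
\begin{enumerate}
\item $R(u,s)\ne R(v,s)$ for some $s\in S$.
\item $(L^j)_{su}\ne(L^j)_{sv}$ for some $s\in S$ and $0\le j<|V(H)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=L^+(e_u-e_v)$. We have $R(u,s)-R(v,s)=L^+_{uu}-L^+_{vv}-2f(s)$, so failure
of Item~1 makes $f$ constant on $S$. Since $L^+$ is a polynomial in $L$ of degree
less than $|V(H)|$, failure of Item~2 makes $f$ vanish on~$S$.
\end{proof}

It remains to find small landmark sets, which is a purely combinatorial problem.

\begin{definition}
The \emph{closure} of a split $(P,N)$ is $U=P\cup N\cup\Gamma(P\cup N)$. Its
\emph{rim} $A$ consists of the vertices of $U$ that have a neighbor outside $U$.
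Its \emph{interior} is $I=U\setminus A$.
\end{definition}

The rim and the interior depend only on the closure. Note that
$P\cup N\subseteq I$ and that every vertex of $U\setminus(P\cup N)$ is adjacent to
both $P$ and $N$. In particular, $J[I]$ has at most two components.

\subsection{The case of a planar graph}

The following argument is essentially that of \cite{Tut63,Hol}.

\begin{lemma}\label{lem:planar}
In a triconnected plane graph $J$, any three vertices of one face form a landmark
set.
\end{lemma}

\begin{proof}
Join a new vertex $w$ to the three vertices. The resulting graph $J^+$ is planar
and triconnected. Suppose that the three vertices do not meet a split $(P,N)$ with
closure $U$. Let $K$ be the component of $J^+-U$ containing $w$. The set
$\Gamma(K)$ lies in $U\setminus(P\cup N)$ and separates $K$ from $P$, so it has at
least three vertices. Each of them is adjacent to $P$, $N$, and $K$. This gives a
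$K_{3,3}$ minor in~$J^+$, a contradiction.
\end{proof}

\subsection{The case of a solid graph}

\begin{definition}\label{def:solid}
A triconnected graph $J$ is \emph{solid} if with every $A\subseteq V(J)$ of size
at most 35 one can associate a component $K(A)$ of $J-A$ so that
\begin{enumerate}
\item $J/K(A)$ is planar, and
\item any two sets $K(A_1)$ and $K(A_2)$ intersect or are joined by an edge.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:solid}
A solid graph $J$ of Euler genus at most $g$ has a landmark set of size at most
$210g+426$.
\end{lemma}

\begin{proof}
For every vertex $y$ we select three of its neighbors. Let $\Lambda(y)$ consist of
$y$ and these neighbors.

\step{The construction.}
We start with $S=\emptyset$ and proceed in stages $i=1,2,\ldots$ until $S$ meets
all splits. At stage $i$, among the splits not met by $S$ we take one whose
closure is as small as possible. Denote its closure, rim, and interior by $U_i$,
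$A_i$, and $I_i$. Let $\mathcal F_i$ be the family of all splits with
closure~$U_i$.

Enumerate $I_i$ as $y_1,y_2,\ldots$, and let $\ell$ be the least index such that
$\Lambda(y_1)\cup\dots\cup\Lambda(y_\ell)$ meets every member of $\mathcal F_i$.
Such an $\ell\ge1$ exists because $I_i$ meets them all. Put
$Y_i=\{y_1,\ldots,y_{\ell-1}\}$. By the minimality of $\ell$, we can fix a split
$(P_i,N_i)\in\mathcal F_i$ that is met by no $\Lambda(y)$ with $y\in Y_i$.

Now add to $S$ the rim $A_i$, the sets $\Lambda(y_1),\ldots,\Lambda(y_\ell)$, and
one vertex from each component of $J[I_i]$. The stage adds at most
$|A_i|+4|Y_i|+6$ vertices.

\step{Step 1: After stage $i$, every split $(P,N)$ not met by $S$ has $P\cup N$
disjoint from~$U_i$.}
Each of $P$ and $N$ is connected and avoids $A_i$, so it lies in $I_i$ or outside
$U_i$. If both lie in $I_i$, then the closure of $(P,N)$ is contained in $U_i$,
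and it equals $U_i$ by the choice of $U_i$. But $S$ meets all members of
$\mathcal F_i$. Suppose next that exactly one of the two sets, say $P$, lies in
$I_i$. Then no vertex of $I_i$ belongs to $N$ or is adjacent to $N$. Hence no
vertex of $I_i\setminus P$ is adjacent to $P$. So $P$ is a component of $J[I_i]$
and contains a vertex of $S$, a contradiction.

\step{Step 2: $I_i\cap U_j=\emptyset$ whenever $i\ne j$.}
Let $i<j$. By Step 1, $U_j$ is the closure of a split lying outside $U_i$. All
neighbors of $I_i$ are in $U_i$, and therefore $I_i\cap U_j=\emptyset$. A vertex
of $U_i\cap U_j$ thus belongs to $A_i$ and has a neighbor in $P_i\subseteq I_i$.
This neighbor is outside $U_j$, so the vertex belongs to $A_j$. This proves
$I_j\cap U_i=\emptyset$.

In particular, the interiors are pairwise disjoint and non-adjacent, and the
process stops after some number $m$ of stages. If $m=0$, any two vertices form a
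landmark set. We assume that $m\ge1$. Then $S$ is a landmark set, and it remains
to bound its size.

\step{Step 3: $|A_i|\ge36$ for all $i$ but at most one.}
Let $|A_i|\le35$. The set $K=K(A_i)$ lies in $I_i$ or outside $U_i$. In the latter
case $\Gamma(K)\subseteq A_i$ separates $K$ from $P_i$. So at least three vertices
are adjacent to all of $K$, $P_i$, and $N_i$, contrary to the planarity of $J/K$.
Thus $K(A_i)\subseteq I_i$. By Step~2 and the second condition of
Definition~\ref{def:solid}, this can happen for only one~$i$.

\step{Step 4: Counting edges.}
We are going to form three bipartite minors of $J$. One side consists of single
vertices, called \emph{terminals}. The other side consists of contracted connected
sets. These are the $2m$ \emph{main hubs} $P_i,N_i$ (enlarged in the third minor)
and possibly some \emph{extra hubs}. Let $d(t)$ be the number of main hubs
adjacent to a terminal $t$, and let $d(K)$ be the number of terminals adjacent to
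an extra hub $K$. Put $E=4m+2g$. By Proposition~\ref{prop:genus}.2,
\begin{equation}\label{eq:euler}
\sum_t\,(d(t)-2)+\sum_K\,(d(K)-2)\le E .
\end{equation}

(a) Let $Y=\bigcup_iY_i$, and draw an arc from each $y\in Y$ to those of its
selected neighbors that are in $Y$. A digraph with out-degrees at most 3 is
7-colorable. So there is $Y^*\subseteq Y$ with $|Y^*|\ge|Y|/7$ that contains no
selected neighbor of any of its members. Take the vertices of $Y^*$ as extra hubs
and their selected neighbors as terminals. For $y\in Y_i$ we have
$\Lambda(y)\subseteq U_i\setminus(P_i\cup N_i)$. By Step~2 this set is disjoint
from all main hubs, and each of its vertices is adjacent to $P_i$ and $N_i$. Thus
$d(t)\ge2$ and $d(K)\ge3$ throughout, and \eqref{eq:euler} gives $|Y^*|\le E$.
Therefore
\begin{equation}\label{eq:Y}
\sum_i|Y_i|\le7E .
\end{equation}

(b) Take $A=\bigcup_iA_i$ as the set of terminals and the components of
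$J-\bigcup_iU_i$ as extra hubs. Let $\mu(a)$ be the number of rims containing $a$.
Then $d(a)\ge2\mu(a)$. All neighbors of an extra hub $K$ are in $A$, and
$d(K)\ge3$ by triconnectivity. We have $\mu\le2\mu-2$ for $\mu\ge2$ and
$d\le3(d-2)$ for $d\ge3$. So \eqref{eq:euler} gives
$$
\sum_{a:\ \mu(a)\ge2}\mu(a)+\sum_Kd(K)\le3E .
$$

(c) Let $A^\circ$ consist of the vertices $a\in A$ that have $\mu(a)=1$ and no
neighbor outside $\bigcup_iU_i$. For $a\in A^\circ\cap A_i$, choose a neighbor
$w(a)\notin U_i$. Then $w(a)\in U_j$ for some $j\ne i$. By Step~2 and $\mu(a)=1$,
we have $a\notin U_j$, and hence $w(a)\in A_j$. A digraph with out-degrees at most
1 is 3-colorable, so there is $A^*\subseteq A^\circ$ with
$|A^*|\ge|A^\circ|/3$ and $w(A^*)\cap A^*=\emptyset$. Add each vertex of $w(A^*)$
to the hub $P_j$, for one index $j$ such that the vertex lies in $A_j$. The main
hubs remain connected and disjoint. Take $A^*$ as the set of terminals and use no
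extra hubs. A terminal $a\in A_i$ is adjacent to $P_i$, to $N_i$, and to the hub
containing $w(a)$, whose index differs from $i$. So \eqref{eq:euler} gives
$|A^*|\le E$, that is, $|A^\circ|\le3E$.

Every vertex of $A\setminus A^\circ$ with $\mu(a)=1$ is adjacent to an extra hub
of (b). Combining (b) and (c), we obtain
\begin{equation}\label{eq:A}
\sum_i|A_i|=\sum_{a\in A}\mu(a)\le6E .
\end{equation}

\step{Conclusion.}
Step 3 and \eqref{eq:A} give $36(m-1)\le24m+12g$. Hence $m\le g+3$ and
$E\le6g+12$. By \eqref{eq:Y} and \eqref{eq:A},
$$
|S|\le6E+28E+6m\le210g+426,
$$
as required.
\end{proof}

\section{Global strategy}\label{s:global}

We now turn to an arbitrary graph $G$ of Euler genus $g$. In
Subsection~\ref{ss:solid} we delete few vertices so that the results of
Section~\ref{s:local} apply to all triconnected components. In
Subsection~\ref{ss:names} we turn landmark sets into formulas that name vertices.
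In Subsection~\ref{ss:play} Spoiler uses these names to move along the tree
decomposition.

\subsection{Reducing to planar and solid components}\label{ss:solid}

Call a connected graph $H$ \emph{robust} if $\eg(H)\ge1$ and, for every set $A$ of
at most 35 vertices, some component of $H-A$ has Euler genus $\eg(H)$.

\begin{lemma}\label{lem:delete}
There is a set $Z$ of at most $70g$ vertices such that every component of $G-Z$ is
planar or robust.
\end{lemma}

\begin{proof}
Give weight $2\gamma-1$ to a component of Euler genus $\gamma\ge1$ and weight 0 to
a planar one. The total weight of $G$ is at most $2g$. Suppose that a component of
Euler genus $\gamma\ge1$ is not robust, and delete a set $A$ witnessing this. The
new components have Euler genera less than $\gamma$, with sum at most $\gamma$.
Their total weight is 0 if all are planar, at most $2\gamma-3$ if exactly one is
non-planar, and at most $2\gamma-2$ otherwise. So the weight drops, and there can
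be at most $2g$ such deletions.
\end{proof}

\begin{lemma}\label{lem:robust}
A robust graph $H$ has at most one triconnected component with a non-planar torso,
and this torso is solid.
\end{lemma}

\begin{proof}
For $|A|\le35$, let $M(A)$ be a component of $H-A$ of Euler genus $\eg(H)$. Any
two of the sets $M(A)$ intersect, because the genus is additive and $\eg(H)\ge1$.
By Lemma~\ref{lem:collapse}, $H/M(A)$ is planar.

If a triconnected block $B$ is disjoint from $M(A)$, then $M(A)$ lies in one
component of $H-B$. Then $\torso HB$ is a minor of $H/M(A)$ and is planar. Thus
a triconnected block with a non-planar torso intersects every $M(A)$. Two distinct
bags are separated by a set $A$ of at most two vertices, and $M(A)$ cannot
intersect both. This proves the first claim.

Let $J=\torso HB$ be non-planar. For $A\subseteq B$ with $|A|\le35$, put
$K(A)=M(A)\cap B$. Two vertices of $B\setminus A$ are connected in $J-A$ iff they
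are connected in $H-A$, so $K(A)$ is a component of $J-A$. A component $Q$ of
$H-B$ is contained in $M(A)$ if it has a neighbor in $K(A)$, and is disjoint from
$M(A)$ otherwise. Contracting each component of the second kind into a neighbor
turns $H/M(A)$ into $J/K(A)$. Hence the latter graph is planar.

Finally, suppose that $K(A_1)$ and $K(A_2)$ are disjoint. A common vertex of
$M(A_1)$ and $M(A_2)$ then lies in a component $Q$ of $H-B$. This $Q$ has a
neighbor in each of $K(A_1)$ and $K(A_2)$, and the two neighbors are adjacent
in~$J$.
\end{proof}

\begin{lemma}\label{lem:ZS}
There are sets $Z$ and $S$ with $|Z|\le70g$ and $|S|\le636g$ such that every
triconnected component $B$ of $H=G-Z$ contains a three-element set $T_B$ for which
$S_B=(S\cap B)\cup T_B$ is a landmark set of $\torso HB$.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:delete}. Consider a component of $H$ of Euler genus
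$\gamma\ge1$. By Lemmas \ref{lem:robust} and \ref{lem:solid}, it has at most one
non-planar torso, and this torso has a landmark set of size at most
$210\gamma+426\le636\gamma$. Let $S$ be the union of these landmark sets. The
numbers $\gamma$ sum up to at most $g$. If $\torso HB$ is planar, take $T_B$ from
Lemma~\ref{lem:planar}. Otherwise take any three vertices of $B$. It remains to
note that a superset of a landmark set is a landmark set.
\end{proof}

Theorem~\ref{thm:landmarks} follows from Lemmas \ref{lem:ZS} and
\ref{lem:separate}.1.

\subsection{Naming the vertices of a bag}\label{ss:names}

Fix $Z$, $S$, and $H=G-Z$ as in Lemma~\ref{lem:ZS}. Let $X$ be a sequence
enumerating $Z\cup S$. Its members, at most $706g$ in number, are our constants.
For a bag $B$ with at most three vertices, put $T_B=B$. Let
$\lambda=\lceil\log n\rceil+2$.

\begin{lemma}\label{lem:names}
For every bag $B$ of $H$ and every $b\in B$ there is a formula $\alpha_b(x)$, with
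constants from $X$ and with parameters $T_B$, that is satisfied in $G$ by $b$
alone. It has depth at most $\lambda$ and at most five auxiliary variables.
\end{lemma}

\begin{proof}
This is trivial if $T_B=B$, so let $B$ be a triconnected block. We claim that a
vertex $x$ of $H$ belongs to $B$ iff, for all $z_1,z_2\ne x$, it is connected in
$H-\{z_1,z_2\}$ to a vertex of $T_B\setminus\{z_1,z_2\}$. For $x\in T_B$ the
condition is clear. For $x\in B\setminus T_B$, the torso has three paths from $x$
to $T_B$ that share only $x$. Then so does $H$, because a component of $H-B$
accounts for at most one edge of the torso. For $x\notin B$, the condition fails
when $z_1,z_2\in B$ cover the neighbors of the component of $H-B$ containing $x$.
By Lemma~\ref{lem:formulas}.1, the condition is expressible in depth $\lambda$
with five auxiliary variables.

Let $\alpha_b(x)$ say that $x\notin Z$, that $x$ satisfies this condition, and
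that $(L^j)_{sx}$ equals the integer $(L^j)_{sb}$ for all $s\in S_B$ and $j<n$.
Lemma~\ref{lem:formulas}.2 keeps the formula within the required bounds. By
Lemma~\ref{lem:separate}.2, no other vertex of $B$ satisfies it.
\end{proof}

\subsection{Playing along the decomposition}\label{ss:play}

The halving scheme below follows the treatment of bounded treewidth in
\cite{GVe}. The difference is that our bags may be huge, so that Spoiler
pebbles only $T_B$ and controls the rest of $B$ through the names.

\begin{lemma}\label{lem:game}
Let $G'\not\cong G$ have $n$ vertices, and let $X'$ be any sequence of its vertices
of the same length as $X$. Then Spoiler wins the bijective game on $(G,X)$ and
$(G',X')$ with $22$ pairs of pebbles in at most $13\log n+18$ rounds.
\end{lemma}

\begin{proof}
Spoiler keeps at most 15 pairs of pebbles in use and holds 7 pairs in reserve.
Call a position \emph{sound} if the constants and the pebbles in use satisfy, in
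$G$ and in $G'$, the same formulas of depth at most $\lambda+2$ with at most seven
auxiliary variables. From an unsound position Spoiler wins in $\lambda+2$ rounds
by Proposition~\ref{prop:game}. He enters such a position whenever he can. We
describe his play for as long as this is impossible.

Let $H'=G'-Z'$. A \emph{mismatch} consists of a pebbled set $F\subseteq V(H)$ and
a pebbled vertex $c\in V(H)\setminus F$ with the following property. Let $C$ be
the component of $H-F$ containing $c$, and let $C'$ be the component of $H'-F'$
containing $c'$. Then no bijection $C\to C'$ extends the correspondence
$Z\cup F\to Z'\cup F'$ to a partial isomorphism from $G$ to~$G'$.

\step{The basic step.}
Given a mismatch and a bag $B$, we show that in at most six rounds Spoiler reaches
a mismatch with sets $F_1$ and $C_1$ such that, for some component $Q$ of $H-B$,
\begin{equation}\label{eq:step}
C_1\subseteq C\cap Q\qquad\mbox{and}\qquad|F_1|\le|F\cap Q|+2 .
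\end{equation}

He first pebbles $T_B$. By soundness, each $\alpha_b$ is satisfied by exactly one
vertex $b'$ of $G'$. Let $B'$ be the set of these vertices. Equalities and
adjacencies between named vertices, pebbled vertices, and constants are
expressible in depth $\lambda+2$ with seven auxiliary variables. Hence we obtain a
partial isomorphism $\pi:Z\cup F\cup B\to Z'\cup F'\cup B'$. By
Lemma~\ref{lem:formulas}.1 and soundness, $b\in C$ iff $b'\in C'$.

Consider the components of $H[C\setminus B]$ and of $H'[C'\setminus B']$.
Identifying $Z\cup F\cup B$ with its image under $\pi$, we say that two such
components have the same \emph{type} if some isomorphism between them preserves
all adjacencies to this set. Let $\varphi$ be Duplicator's next bijection. Every
pair $(w,\varphi(w))$ must give a sound position, so $\varphi$ maps
$C\setminus B$ onto $C'\setminus B'$. Suppose that, for every $w\in C\setminus B$,
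the components of $w$ and $\varphi(w)$ have the same type. Then each type accounts
for equally many vertices on the two sides, and hence for equally many components.
Matching these components and using $\pi$ on $B\cap C$, we get a bijection
$C\to C'$ forbidden by the mismatch.

Thus Spoiler can pebble a vertex $w\in C\setminus B$ whose component $C_1$ differs
in type from the component $C'_1$ of $w'$. Let $Q$ be the component of $H-B$
containing $C_1$, and let $F_1=\Gamma(C_1)$, taken in $H$. Then
$F_1\subseteq(F\cap Q)\cup\Gamma(Q)$, and (T1) yields \eqref{eq:step}. Spoiler
pebbles the at most two vertices of $F_1\setminus F$. They belong to $B$, so
by soundness their counterparts are their $\pi$-images.

In $H-F_1$, no vertex of $F\cup B$ is reachable from $w$. By soundness, no vertex
of $F'\cup B'$ is reachable from $w'$ in $H'-F'_1$. So $C'_1$ is a component of
$H'-F'_1$. A bijection $C_1\to C'_1$ extending $Z\cup F_1\to Z'\cup F'_1$ to a
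partial isomorphism would therefore preserve all adjacencies to $Z\cup F\cup B$.
The types differ, so there is no such bijection, and $F_1$ and $w$ form a
mismatch. Spoiler frees all other pebbles. During the step he has used at most
$|F|+7$ pairs.

\step{The whole play.}
In the first round Spoiler obtains a mismatch with $F=\emptyset$. This is possible
by the above counting argument, applied to the components of $H$ and $H'$ and to
their types over $Z$, because $G\not\cong G'$.

Suppose that he has a mismatch with $|F|\le6$. He makes a basic step with the bag
that (T2) provides for the set $C$. By \eqref{eq:step}, the size of $C$ is at
least halved, and now $|F|\le8$. Then he makes a basic step with the bag that (T2)
provides for the new set $F$. This restores $|F|\le6$ and does not enlarge $C$.
At most $8+7=15$ pairs are in use at any time.

The set $C$ is never empty, so Spoiler cannot complete $\lfloor\log n\rfloor+1$
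such double steps. Hence he reaches an unsound position within
$1+12(\lfloor\log n\rfloor+1)$ rounds. Adding $\lambda+2\le\log n+5$ rounds for
the endgame gives the claimed bound.
\end{proof}

\section{Defining a graph of Euler genus $g$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to isomorphism, there are finitely many pairs $(G',X')$ as in
Lemma~\ref{lem:game}. By Proposition~\ref{prop:game}, for each of them there is a
sentence with 22 variables and depth at most $13\log n+18$ that is true in $(G,X)$
and false in $(G',X')$. Let $\Psi$ be the conjunction of these sentences and of
the statement that there are exactly $n$ vertices. Replace the constants with new
variables $x_1,\ldots,x_q$, where $q\le706g$. The sentence
$\exists x_1\ldots\exists x_q\,\Psi$ is true in $G$ and in no graph
non-isomorphic to~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound follows from Theorem~\ref{thm:main} and the trivial inequality
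$D_\#(G)\le n+1$. For the lower bound it suffices to attain each of the two terms
separately, and both examples are known.

The construction of \cite{CFI} (see also \cite{PVe}) gives, for every sufficiently
large $k$, two non-isomorphic graphs of equal order, with at most $k$ vertices and
at most $k$ edges each, that cannot be distinguished with $\varepsilon k$
variables. Here $\varepsilon>0$ is an absolute constant. Using one handle per
edge, we see that these graphs have Euler genus at most $2k$. Take
$k=\lfloor\min\{g,n\}/2\rfloor$ and pad both graphs to order $n$ with isolated
vertices, on which Duplicator can use a fixed bijection. This gives a graph with
$D_\#(G)\ge W_\#(G)=\Omega(\min\{g,n\})$.

For the other term, compare the path on $n$ vertices with the disjoint union of a
path on $\lceil n/2\rceil$ vertices and a cycle on $\lfloor n/2\rfloor$ vertices.
For large $n$, these graphs have the same multiset of isomorphism types of rooted
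balls of radius $\lfloor n/10\rfloor$. By the Hanf locality of counting logic
\cite[Chapter 8]{Lib}, distinguishing them requires depth $\Omega(\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLo}
I.~Benjamini, L.~Lov\'asz.
Harmonic and analytic functions on graphs.
\emph{Journal of Geometry} 76 (2003).

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992).

\bibitem{Che}
S.-Y.~Cheng.
Eigenfunctions and nodal sets.
\emph{Commentarii Mathematici Helvetici} 51 (1976).

\bibitem{Die}
R.~Diestel.
\emph{Graph Theory}. 5th edition, Springer (2017).

\bibitem{EKa}
M.~Elberfeld, K.~Kawarabayashi.
Embedding and canonizing graphs of bounded genus in logspace.
In \emph{Proc.\ STOC} (2014).

\bibitem{GMRV}
A.~Garc\'{\i}a, P.~Montealegre, M.~R\'{\i}os-Wilson, J.~Valenzuela.
The Weisfeiler--Leman dimension of planar graphs is two.
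arXiv:2612.02788 (2026).

\bibitem{Gro98}
M.~Grohe.
Fixed-point logics on planar graphs.
In \emph{Proc.\ LICS} (1998).

\bibitem{Gro00}
M.~Grohe.
Isomorphism testing for embeddable graphs through definability.
In \emph{Proc.\ STOC} (2000).

\bibitem{Gro17}
M.~Grohe.
\emph{Descriptive Complexity, Canonisation, and Definable Graph Structure Theory}.
Cambridge University Press (2017).

\bibitem{GK19}
M.~Grohe, S.~Kiefer.
A linear upper bound on the Weisfeiler-Leman dimension of graphs of bounded genus.
In \emph{Proc.\ ICALP} (2019). arXiv:1904.07216.

\bibitem{GK21}
M.~Grohe, S.~Kiefer.
Logarithmic Weisfeiler-Leman identifies all planar graphs.
In \emph{Proc.\ ICALP} (2021).

\bibitem{GVe}
M.~Grohe, O.~Verbitsky.
Testing graph isomorphism in parallel by playing a game.
In \emph{Proc.\ ICALP} (2006).

\bibitem{Hel}L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation} 129 (1996).

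\bibitem{Hol}
H.~van der Holst.
A short proof of the planarity characterization of Colin de Verdi\`ere.
\emph{Journal of Combinatorial Theory, Series B} 65 (1995).

\bibitem{KPS}
S.~Kiefer, I.~Ponomarenko, P.~Schweitzer.
The Weisfeiler-Leman dimension of planar graphs is at most~3.
\emph{Journal of the ACM} 66 (2019).

\bibitem{Lib}
L.~Libkin.
\emph{Elements of Finite Model Theory}. Springer (2004).

\bibitem{LPS}
M.~Lichter, I.~Ponomarenko, P.~Schweitzer.
Walk refinement, walk logic, and the iteration number of the Weisfeiler-Leman
algorithm.
In \emph{Proc.\ LICS} (2019).

\bibitem{MTh}
B.~Mohar, C.~Thomassen.
\emph{Graphs on Surfaces}. Johns Hopkins University Press (2001).

\bibitem{PVe}
O.~Pikhurko, O.~Verbitsky.
Logical complexity of graphs: a survey.
arXiv:1003.4865 (2010).

\bibitem{Tut63}
W.~T.~Tutte.
How to draw a graph.
\emph{Proceedings of the London Mathematical Society} 13 (1963).

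\bibitem{Tut66}
W.~T.~Tutte.
\emph{Connectivity in Graphs}. University of Toronto Press (1966).

\bibitem{Ver}
O.~Verbitsky.
Planar graphs: logical complexity and parallel isomorphism tests.
In \emph{Proc.\ STACS} (2007).

\end{thebibliography}

\end{document}
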